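\documentclass[oneside,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Diffc}{\operatorname{Diff}_{\mathrm c}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of vanishing geodesic distance on diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Jerrard and Maor: on the group of compactly supported diffeomorphisms of an $n$-dimensional manifold, the right-invariant $W^{s,p}$ geodesic distance vanishes on each path component if $s<1$ and $sp\le n$, and is positive otherwise.
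The main step is an explicit vector field of arbitrarily small norm whose flow flattens a cube against one of its faces.
The proof uses neither displacement energy nor the simplicity of the diffeomorphism group, and one construction serves for all dimensions and exponents.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we revisit the question of which right-invariant Sobolev metrics separate points of $\Diffc(\M)$, the group of compactly supported diffeomorphisms of an $n$-dimensional manifold $\M$; the definitions are in Section~\ref{sec:prelim}.
Such metrics underlie geometric approaches to hydrodynamics and to shape analysis, which are surveyed in \cite{BBM14}.
For a weak enough norm, any two isotopic diffeomorphisms are joined by arbitrarily short paths, and one says that the geodesic distance vanishes.

Michor and Mumford \cite{MM05} found that this happens for $L^2$ but not for $H^1$.
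Bauer, Bruveris, Harms and Michor \cite{BBHM13,BBM13} then obtained vanishing for $H^s$ with $s<1/2$, and positivity for $s>1/2$ in dimension one.
The threshold for general $n$ and general $W^{s,p}$-norms was found by Jerrard and Maor:

\begin{theorem}[\cite{JM19a,JM19b}]\label{thm:intro}
The $W^{s,p}$ geodesic distance vanishes if $s<1$ and $sp\le n$. It is positive if $s\ge1$ or $sp>n$.
\end{theorem}

The main theorem of \cite{JM19a} is this statement without the critical case $sp=n$, $s<1$.
Its proof builds short paths to one prescribed diffeomorphism, and most of the work goes into controlling their endpoints.

The shortest earlier proof that we know of is the one in \cite{JM19b}, which also settled the critical case.
It builds on the work of Bauer, Harms and Preston \cite{BHP20}, who treated $H^{1/2}$ in dimension one.
A cube is split into $2^{n-1}$ families of tubes, and each family in turn is squeezed, pushed out of the cube and expanded again.
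This shows that the cube has zero displacement energy.
A commutator argument \cite{EP93,She17,BHP20} then gives a nontrivial normal subgroup at distance zero from the identity.
Finally one appeals to a deep theorem, the simplicity of the identity component of $\Diffc(\M)$ \cite{Thu74,Ban97}, which is needed in \cite{JM19a} as well.

Our purpose is to prove Theorem~\ref{thm:intro} more simply.
We replace the splitting, squeezing, pushing and expanding by a single flow, analyzed by the pigeonhole principle.
This flow flattens the cube against a face, so using it once in each direction shrinks the cube almost to a point, at almost no cost.
Every isotopy supported in the cube is therefore cheaply conjugate to one with tiny support, and the endpoint of the latter is close to the identity by rescaling.
Since this reaches all such isotopies directly, commutators and simplicity are not needed.
There are also no rates to balance, and the cases $n=1$ and $p=1$ need no separate treatment.

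Several ingredients come from earlier work.
The principle that $s<1$ makes compression cheap, while $sp\le n$ makes the transport of small sets cheap, is from \cite{JM19a}.
A travelling bump of small norm is used in \cite{BHP20}, and a lattice of such bumps in \cite{JM19b}.
Fragmentation and the rescaling of supports (a form of the Alexander trick) were used by Bauer and Maor \cite{BM21} to bound the diameter of diffeomorphism groups.
Our pigeonhole step is a dynamical version of the familiar device of using $n$ shifted grids in $\R^{n-1}$.
The positivity arguments, included for completeness, are those of \cite{MM05,BBHM13}.
To our knowledge, the new points are the flow of Lemma~\ref{lem:flatten} and the resulting direct route to the theorem.

\section{Preliminaries and main result}\label{sec:prelim}

Throughout, $\M$ is an $n$-dimensional Riemannian manifold of bounded geometry, $s\ge0$ and $1\le p<\infty$.
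A \emph{path} in $\Diffc(\M)$ is a smooth family $(\phi_t)_{t\in[0,1]}$ of diffeomorphisms that all equal the identity outside one compact set $K$; we say that it is \emph{supported in $K$}.
An \emph{isotopy} is a path with $\phi_0=\id$.
The velocity of a path is $u_t=\pl_t\phi_t\circ\phi_t^{-1}$.
A norm on compactly supported vector fields defines the \textbf{geodesic distance}
\[
\dist(\phi_0,\phi_1)=\inf\int_0^1\|u_t\|\,dt,
\]
where the infimum is over all paths from $\phi_0$ to $\phi_1$, and $\inf\emptyset=\infty$.
We call $\ell(\phi):=\dist(\id,\phi)$ the \textbf{cost} of $\phi$.

\begin{lemma}[Right-invariance]\label{lem:inv}
For all $\phi,\psi\in\Diffc(\M)$,
\[
\dist(\psi,\phi)=\ell(\phi\circ\psi^{-1}),\qquad
\ell(\psi^{-1})=\ell(\psi),\qquad
\ell(\phi\circ\psi)\le\ell(\phi)+\ell(\psi).
\]
Consequently,
\begin{equation}\label{eq:conj}
\ell(\phi)\le 2\ell(\psi)+\ell(\psi\circ\phi\circ\psi^{-1}).
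\end{equation}
\end{lemma}

\begin{proof}
Composing a path on the right with a fixed diffeomorphism does not change its velocity.
This gives the first identity, which turns the symmetry of $\dist$ and the triangle inequality into the next two relations.
\end{proof}

\begin{definition}\label{def:norm}
For a function $f$ on $\R^n$, let $\|f\|_{0,p}=\|f\|_{L^p}$ and
\[
\|f\|_{s,p}^p=\|f\|_{L^p}^p+\int_{\R^n}\frac{\|f(\cdot+h)-f\|_{L^p}^p}{|h|^{n+sp}}\,dh,\qquad 0<s<1.
\]
\end{definition}

For $s\ge1$ we only use that the $W^{s,p}$-norm controls $\|f\|_{L^p}+\|df\|_{L^p}$.
The norm of a vector field on $\M$ is defined through normal charts and a partition of unity \cite[Section~2.2]{BBM13}, and $\dist_{s,p}$ denotes the resulting distance.
We need two standard features of this definition (see \cite[Theorems~4.2.2 and 4.3.2]{Tri92}).
Multiplication by a fixed function in $C_c^\infty(\M)$ is bounded; and on fields supported in a fixed compact subset of any chart, the norm is equivalent to the Euclidean one.

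The next proposition contains the two elementary facts about the norm that drive the construction.
We write $[f]_\alpha=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$ and
\[
Q=[0,1]^n,\qquad \Omega=(-3,3)^n.
\]

\begin{proposition}\label{pn:norm}
Let $0\le s<\alpha<1$ and $sp\le n$.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that $\|f\|_{s,p}\le C[f]_\alpha$ for all $f\in C_c^\infty(\Omega)$.
\item[(b)] For every $\eta>0$ there is a smooth $b\ge0$, supported in $\{|x|<\eta\}$, with $b(0)=2$ and $\|b\|_{s,p}<\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $f$ vanishes outside $\Omega$, we have $\|f\|_\infty\le C[f]_\alpha$ and
$\|f(\cdot+h)-f\|_{L^p}\le C[f]_\alpha\min\{|h|^\alpha,1\}$.
Insert these bounds in Definition~\ref{def:norm}.

(b) Fix a smooth $b_1\ge0$ supported in the unit ball, with $b_1(0)=2$.
For $\rho<\min\{\eta,1\}$, the function $b_\rho=b_1(\cdot/\rho)$ has the required support and satisfies $\|b_\rho\|_{s,p}\le\rho^{n/p-s}\|b_1\|_{s,p}$.
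This settles the case $sp<n$.
If $sp=n$, then $p>1$ and $W^{s,p}$ is reflexive.
As $\rho\to0$, the $b_\rho$ stay bounded in $W^{s,p}$ and tend to $0$ in $L^p$, so they tend to $0$ weakly in $W^{s,p}$.
By Mazur's lemma, some finite convex combination of them has norm less than $\eta$.
\end{proof}

We now state the theorem in full.

\begin{theorem}\label{thm:main}
Let $\M$ be an $n$-dimensional Riemannian manifold of bounded geometry, let $s\ge0$ and $1\le p<\infty$, and let $\phi_0,\phi_1\in\Diffc(\M)$.
\begin{enumerate}
\item If $s<1$, $sp\le n$, and $\phi_0,\phi_1$ are joined by a path, then $\dist_{s,p}(\phi_0,\phi_1)=0$.
\item If $s\ge1$ or $sp>n$, and $\phi_0\ne\phi_1$, then $\dist_{s,p}(\phi_0,\phi_1)>0$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:inv} we may assume in both parts that $\phi_0=\id$.

\paragraph{Positive geodesic distance}
We follow \cite[Theorem~5.7]{MM05} and \cite[Theorem~4.1]{BBHM13}.
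Since $\phi_1\ne\id$, there is a small coordinate ball $V$ with $\phi_1(V)\cap V=\emptyset$.
Fix $x_0\in V$ and $f\in C_c^\infty(V)$ with $f(x_0)=1$.
Let $\phi_t$ be any isotopy ending at $\phi_1$, and let $u_t$ be its velocity.

Suppose that $s\ge1$.
The function $g_t=f\circ\phi_t^{-1}$ satisfies $\pl_tg_t=-dg_t(u_t)$, $|g_t|\le\|f\|_\infty$ and $fg_1=0$.
Integrating by parts,
\[
0<\int_\M f^2=\int_\M f(g_0-g_1)
=-\int_0^1\!\!\int_\M g_t\operatorname{div}(fu_t)\,dt
\le C\int_0^1\|u_t\|_{s,p}\,dt.
\]
Suppose instead that $s<1$ and $sp>n$.
The Sobolev embedding $W^{s,p}(\R^n)\subset L^\infty(\R^n)$ \cite[Theorem~8.2]{DPV12} gives
\[
1=f(x_0)-f(\phi_1(x_0))\le\int_0^1\|df(u_t)\|_\infty\,dt\le C\int_0^1\|u_t\|_{s,p}\,dt.
\]
In both cases $C$ is independent of the isotopy, and part 2 follows.

\paragraph{Reduction to a cube}
A \emph{coordinate cube} is the preimage of $Q$ under a chart of $\M$ whose image is all of $\R^n$.
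The interiors of such cubes cover $\M$.
We recall the classical fragmentation lemma (see \cite[Chapter~2]{Ban97}) and its proof.

\begin{lemma}\label{lem:frag}
The endpoint of any isotopy is a finite composition of endpoints of isotopies supported in coordinate cubes.
\end{lemma}

\begin{proof}
Let the isotopy $\phi_t$ be supported in $K$.
Choose smooth functions $\mu_1,\dots,\mu_N\ge0$, each supported in a coordinate cube, whose sum is at most $1$ and equals $1$ on $K$.
Set
\[
\psi^j_t(x)=\phi_{t(\mu_1(x)+\dots+\mu_j(x))}(x),\qquad\text{so that}\quad \psi^0_t=\id,\quad\psi^N_t=\phi_t.
\]
If $(t,x)\mapsto\phi_t(x)$ is close enough to $(t,x)\mapsto x$ in $C^1$, then the maps $\psi^j_t$ are $C^1$-close to the identity and equal to it outside $K$, so they are diffeomorphisms.
The isotopies $(\psi^{j-1}_t)^{-1}\circ\psi^j_t$ are then supported in $\supp\mu_j$, and their composition telescopes to $\phi_t$.
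In general, apply this, with the same $\mu_j$, to the isotopies $t\mapsto\phi_{(l+t)/L}\circ\phi_{l/L}^{-1}$, $l=0,\dots,L-1$, for large $L$.
\end{proof}

\paragraph{The strategy for the vanishing part}
By Lemmas~\ref{lem:inv} and \ref{lem:frag}, it remains to show that the endpoint of an isotopy supported in a coordinate cube has zero cost.
We do this by applying \eqref{eq:conj} twice.
The first conjugation moves the support into a tiny cube, with no control on derivatives.
The second shows that the cost is bounded in terms of the size of the support alone, so that this loss of control does not matter.

\section{Construction in a cube}\label{sec:cube}

The following statement completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:cube}
Let $s<1$ and $sp\le n$. If $\phi_t$ is an isotopy supported in a coordinate cube, then $\ell(\phi_1)=0$.
\end{theorem}

We identify the chart with $\R^n$ and the cube with $Q$.
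All vector fields below are supported in $\Omega$.
They therefore extend by zero to $\M$, and we may estimate their norms in $\R^n$.
Fix once and for all
\begin{itemize}
\item an exponent $\alpha\in(s,1)$;
\item a cutoff $\chi\in C_c^\infty(\Omega)$ with $\chi\ge0$ and $\chi=1$ on $Q$;
\item a smooth $\beta:[0,\infty)\to[0,\infty)$ that vanishes near $0$, with $\beta(y)=y^\alpha$ for $y\ge1$. Note that $[\beta]_\alpha<\infty$.
\end{itemize}
Constants $C$ depend only on these choices, on the norm and on the chart.

\subsection{Step I: Flattening the cube}

We sweep across the cube with $n$ parallel sieves, each made of tiny bumps placed on a fine lattice.
A point cannot slip through a sieve while all of its $n-1$ transverse coordinates are near the lattice.
Meanwhile, we let these coordinates drift towards the lattice, in such a way that each of them is away from it only during one short time interval.
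Each coordinate can then let the point through at most one sieve, and there are more sieves than transverse coordinates.

\begin{lemma}\label{lem:flatten}
For every $\delta\in(0,1/n]$ there is a diffeomorphism $\Psi_1$ with $\ell(\Psi_1)\le C\delta$ that maps $Q$ into $Q\cap\{x_1\le n\delta\}$ and increases no coordinate of any point of $Q$.
\end{lemma}

\begin{proof}
\textbf{1. The lattice.}
For $k\in\N$ let $\sigma(y)=|\sin(\pi ky)|/k$, a $\pi$-Lipschitz function with zero set $\frac1k\Z$.
Since $\alpha<1$, we can fix $k$ so large that
\begin{equation}\label{eq:k}
\int_0^{1/k}\frac{dy}{\sigma(y)^\alpha}=k^{\alpha-1}\int_0^1\frac{dy}{(\sin\pi y)^\alpha}<\delta^2.
\end{equation}

\textbf{2. The sieves.}
Consider the finite set
\[
Z=\{1+\delta,1+2\delta,\dots,1+n\delta\}\times\{0,\tfrac1k,\tfrac2k,\dots,1\}^{n-1}.
\]
Take $b$ from Proposition~\ref{pn:norm}(b) with $\eta=\delta/\#Z$, and let $\xi=\sum_{a\in Z}b(\cdot-a)$.
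Then
\[
\xi\ge0,\qquad \|\xi\|_{s,p}\le\delta,\qquad \supp\xi\subset(1,3)\times(-1,2)^{n-1}.
\]
As $\xi\ge2$ on $Z$, continuity gives $\e>0$ such that, for $j=1,\dots,n$ and $x_2,\dots,x_n\in[0,1]$,
\begin{equation}\label{eq:block}
\sigma(x_i)<\e\ \text{ for all } i\ge2
\quad\Longrightarrow\quad
\xi(1+j\delta,x_2,\dots,x_n)>1.
\end{equation}

\textbf{3. The drift.}
Let $v(y)=\delta\e^\alpha\beta(\sigma(y)/\e)$.
This function is smooth and nonnegative, vanishes on $\frac1k\Z$, and equals $\delta\sigma^\alpha$ wherever $\sigma\ge\e$.
The powers of $\e$ cancel in its H\"older seminorm, so that
\[
\|v\|_\infty\le[v]_\alpha\le\pi^\alpha[\beta]_\alpha\,\delta .
\]

\textbf{4. The flow.}
Define $\Psi_1$ as the time-one map of
\begin{equation}\label{eq:field}
u_t(x)=-\bigl(\xi(x+te_1),\ \chi(x)v(x_2),\ \dots,\ \chi(x)v(x_n)\bigr),\qquad 0\le t\le1.
\end{equation}
The first component has norm at most $\delta$, and the others have norm at most $C\delta$ by Proposition~\ref{pn:norm}(a).
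Hence $\ell(\Psi_1)\le C\delta$.

Let $x(t)$ be a trajectory with $x(0)\in Q$.
For every $i$, the $i$th component of $u_t$ is nonpositive and vanishes on $\{x_i=0\}$.
Thus $x_i(t)$ is nonincreasing and stays nonnegative.
In particular $x(t)$ remains in $Q$, where $\chi=1$.
It remains to show that $x_1(1)\le n\delta$.

For $i=2,\dots,n$ let
\[
T_i=\{t\in[0,1]:\sigma(x_i(t))\ge\e\}.
\]
Since $\dot x_i=-v(x_i)$, the monotone function $x_i$ stays in one cell $[\frac lk,\frac{l+1}k]$, and the part of this cell where $\sigma\ge\e$ is an interval.
So $T_i$ is an interval, possibly empty.
On it we have $\dot x_i=-\delta\sigma(x_i)^\alpha$, and \eqref{eq:k} gives
\begin{equation}\label{eq:short}
|T_i|\le\int_0^{1/k}\frac{dy}{\delta\,\sigma(y)^\alpha}<\delta.
\end{equation}

The position $z(t)=x_1(t)+t$ relative to the sieves satisfies
\[
z(0)\le1,\qquad \dot z=1-\xi(z,x_2,\dots,x_n)\le1.
\]
Suppose that $x_1(1)>n\delta$, that is, $z(1)>1+n\delta$.
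For $j=1,\dots,n$ let $t_j>0$ be the first time at which $z=1+j\delta$.
Then $\dot z(t_j)\ge0$, so by \eqref{eq:block} each $t_j$ lies in one of the $n-1$ intervals $T_i$.
But $\dot z\le1$ implies that the $n$ times $t_j$ are at least $\delta$ apart, so by \eqref{eq:short} each $T_i$ contains at most one of them.
This is a contradiction.
\end{proof}

\begin{remark}
The width $\e$ of the bumps may be extremely small, but neither the cost of the drift nor the bound \eqref{eq:short} depends on it.
The reason is that solutions of $\dot y=-y^\alpha$ reach $0$ in finite time.
This is why $\delta$, $k$ and $\e$ can simply be chosen one after another, even when $sp=n$.
\end{remark}

\subsection{Step II: Rescaling a small support}

The next lemma is a version of the rescaling argument of \cite{BM21}.

\begin{lemma}\label{lem:small}
If $0<r\le1$ and $\phi_t$ is an isotopy supported in $rQ=[0,r]^n$, then $\ell(\phi_1)\le Cr^{1-\alpha}$.
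\end{lemma}

\begin{proof}
Let $w(x)=-\chi(x)x$.
Given $\lambda\in(0,1)$, let $\Lambda$ be the flow of $w(x/(r-t))$ from time $0$ to time $(1-\lambda)r$.
The trajectory of a point $x\in rQ$ is $t\mapsto(1-t/r)x$, so $\Lambda(x)=\lambda x$ on $rQ$.
By Proposition~\ref{pn:norm}(a),
\[
\ell(\Lambda)\le C[w]_\alpha\int_0^r(r-t)^{-\alpha}\,dt\le Cr^{1-\alpha}.
\]
Since $\phi_t$ is supported in $rQ$, we have $\Lambda\circ\phi_t\circ\Lambda^{-1}(x)=\lambda\phi_t(x/\lambda)$ for all $x$.
If $u_t$ is the velocity of $\phi_t$, this isotopy has velocity $\lambda u_t(x/\lambda)$, whose H\"older seminorm is $\lambda^{1-\alpha}[u_t]_\alpha$.
So \eqref{eq:conj} and Proposition~\ref{pn:norm}(a) give
\[
\ell(\phi_1)\le Cr^{1-\alpha}+C\lambda^{1-\alpha}\int_0^1[u_t]_\alpha\,dt.
\]
Now let $\lambda\to0$.
\end{proof}

\subsection{Step III: Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
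Fix $\delta\in(0,1/n]$.
Let $\Psi_i$ be the map of Lemma~\ref{lem:flatten}, constructed with $x_i$ in the role of $x_1$, and let $\Psi=\Psi_n\circ\dots\circ\Psi_1$.
Each $\Psi_i$ maps $Q$ into $Q\cap\{x_i\le n\delta\}$ and increases no coordinate, so
\[
\Psi(Q)\subset[0,n\delta]^n,\qquad \ell(\Psi)\le C\delta.
\]
The isotopy $\Psi\circ\phi_t\circ\Psi^{-1}$ is supported in $\Psi(Q)$.
By \eqref{eq:conj} and Lemma~\ref{lem:small},
\[
\ell(\phi_1)\le2\ell(\Psi)+\ell(\Psi\circ\phi_1\circ\Psi^{-1})\le C\delta+C(n\delta)^{1-\alpha}.
\]
Letting $\delta\to0$ gives $\ell(\phi_1)=0$.
\end{proof}

\end{document}
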